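# All Reflection K-Matrices of the Spin-$s$ Vertex Model and the Boundary Terms of the $XXZ$ Spin-$s$ Chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all meromorphic solutions, invertible or not, of the boundary Yang-Baxter equation for the spin-$s$ R-matrix of $U_q(\widehat{sl_2})$. The result holds for every $s$ and every $q$ at which the spin-$s$ representation is irreducible, roots of unity included. The solutions form one projective three-space, except at $s=1$, $q^4=-1$. There a second three-parameter family exists, whose generic members were missed by earlier classifications. We also treat the rational R-matrix and list the boundary terms of the spin chain.

## 1. Introduction

A solvable model in two dimensions generally loses its integrability when a boundary is introduced. Boundary interactions that preserve it are obtained from solutions $K(u)$ of the boundary Yang-Baxter equation (BYBE) [1, 2]. Finding all solutions is much harder than finding some, because the BYBE is a large system of quadratic functional equations.

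Classifications have therefore been carried out by working through components. The six-vertex model was solved in [3]. Inami, Odake and Zhang [4] treated the 19-vertex (spin-1) model. They found a three-parameter family and, at one special anisotropy, some further solutions which they suspected could not be obtained by fusion. Later classifications cover the regular solutions of several 19-vertex models [5], the invertible solutions for the vector representation of $U_q(\widehat{sl_N})$ [6], and the spin-$\frac12$ chains of difference form [7].

For general spin $s$, a three-parameter family has been constructed by fusion [8], from linear intertwining relations [9], in hypergeometric form [10], and from the $q$-Onsager algebra and universal K-matrices [11, 12]. These constructions start from a chosen spin-$\frac12$ solution or coideal subalgebra, so they do not exclude other solutions. To our knowledge, completeness has not been proved for any $s>1$.

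Here we solve the classification problem for all $s$. We show that the known family, together with its limits, is complete for $s\neq1$, even at roots of unity. For $s=1$ we show that the special solutions of [4] are degenerate members of a larger family, generated by a hidden $SL_2$ symmetry. The asymptotic expansion of the BYBE is known to produce boundary quantum group generators from a given K-matrix [13]. We apply this expansion to an unknown solution, and prove that its first two orders already determine it.

## 2. The Spin-$s$ Vertex Model

Put $n=2s\ge1$, $q=e^{i\eta}$, $\kappa=q-q^{-1}$ and $[k]=\sin k\eta/\sin\eta$. The anisotropy $\eta$ is any complex number with

$$\sin k\eta\neq0\qquad(k=1,\dots,n).\tag{2.1}$$

The space $V$ has the ordered basis $|s\rangle,\dots,|-s\rangle$, and

$$S|m\rangle=m|m\rangle,\qquad E|m\rangle=[s-m]\,|m+1\rangle,\qquad F|m\rangle=[s+m]\,|m-1\rangle .\tag{2.2}$$

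For $q^2\ne1$, condition (2.1) says exactly that $V$ is irreducible. We do not treat the reducible points. The isotropic limit is covered by Theorem 2.

Throughout, $x=e^{iu}$ and $y=e^{iv}$. The R-matrix [14] is the nonzero solution, rational in $x$, of

$$\begin{aligned}
R(u)\,(xE\otimes q^{-S}+q^{S}\otimes E)&=(xE\otimes q^{S}+q^{-S}\otimes E)\,R(u),\\
R(u)\,(xF\otimes q^{S}+q^{-S}\otimes F)&=(xF\otimes q^{-S}+q^{S}\otimes F)\,R(u),
\end{aligned}\tag{2.3}$$

and of the two equations obtained by exchanging the tensor factors inside the brackets. It is unique up to a scalar function. It commutes with the total spin and with the permutation $P$, and $R(u)R(-u)$ is a nonzero scalar. We write $\check R=PR$. For $s=1$, a rescaling of $|0\rangle$ gives the 19-vertex matrix of [15, 4].

## 3. Reflection K-matrices

With $K_1=K\otimes1$ and $K_2=1\otimes K$, the BYBE is

$$R(u-v)K_1(u)R(u+v)K_2(v)=K_2(v)R(u+v)K_1(u)R(u-v).\tag{3.1}$$

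A *solution* is a matrix $K\not\equiv0$, meromorphic on some connected open set, that obeys (3.1). We assume neither invertibility nor any condition at $u=0$. We state the result here and prove it in the Appendix.

**Class (A): all $s$ and $\eta$.**

Let $p=(\alpha,\beta,\gamma,\delta)\in\mathbb C^4\setminus\{0\}$. Put $E_\pm=q^{\pm S/2}Eq^{\pm S/2}$, $F_\pm=q^{\pm S/2}Fq^{\pm S/2}$ and

$$W_+(x)=\alpha xE_++\beta x^{-1}F_++\gamma q^{2S},\qquad W_-(x)=\alpha x^{-1}E_-+\beta xF_-+\delta q^{-2S}.\tag{3.2}$$

Write $W=W_+(1)$. Choose $\xi,\xi'$ with $\xi+\xi'=\gamma$ and $\xi\xi'=-\alpha\beta/\kappa^2$, and set

$$\theta(w)=\xi q^{-n}w+\xi'q^{n}w^{-1},\qquad \theta_j=\theta(q^{2j}),\qquad\phi_j(u)=\delta+\theta(q^{2j-1}x^2).$$

The K-matrix is

$$K_p(u)=x^{-S}\left[\sum_{r=0}^{n}\ \prod_{k=1}^{r}\frac{\sin(2u-(k-1)\eta)}{\sin k\eta}\ \prod_{j=0}^{r-1}(W-\theta_j)\prod_{j=r+1}^{n}\phi_j(-u)\right]x^{-S}.\tag{3.3}$$

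It does not depend on the order of $\xi,\xi'$.

**Class (B): $s=1$ and $\cos2\eta=0$.**

$$K(u)=\begin{pmatrix}\lambda\cos2u+\nu\cos\eta+b_3\sin2u&0&(b_1-ib_2)\sin2u\\0&\lambda+\nu\cos(2u-\eta)&0\\(b_1+ib_2)\sin2u&0&\lambda\cos2u+\nu\cos\eta-b_3\sin2u\end{pmatrix},\tag{3.4}$$

where the five complex constants are not all zero and satisfy

$$\lambda^2+b_1^2+b_2^2+b_3^2=\nu^2.\tag{3.5}$$

**Theorem 1.** *Assume (2.1). Up to a scalar function, the solutions of (3.1) are exactly the matrices of Class (A) and, when $s=1$ and $\cos2\eta=0$, those of Class (B). Distinct points $p\in\mathbb P^3$ give non-proportional solutions, and so do distinct points of the quadric (3.5) in $\mathbb P^4$.*

At generic parameters, Class (A) is the known family [8–12]. Expressions for K-operators as functions of one coideal generator were given by Tsuboi [16]. The form (3.3) is useful here because it remains finite and nonzero at every $p$ and every $\eta$ obeying (2.1). Indeed, its $(s,-s)$ and $(-s,s)$ entries come only from the term $r=n$, and equal $\alpha^n$ and $\beta^n$ times nonzero functions. For $\alpha=\beta=0$ it is an invertible diagonal matrix with

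$$\frac{K_{m+1,m+1}}{K_{mm}}=\frac{\delta x^{-1}+\gamma q^{2m+1}x}{\delta x+\gamma q^{2m+1}x^{-1}}.\tag{3.6}$$

In general,

$$K_p(u)K_p(-u)=\prod_{j=1}^n\phi_j(u)\phi_j(-u).\tag{3.7}$$

The right side vanishes identically only for $\gamma=\delta=\alpha\beta=0$. Hence the only non-invertible members of Class (A) are $E^n$ and $F^n$.

For $s=1$, the three-parameter family of [4] is recovered from

$$\gamma=\tfrac12e^{i\zeta},\qquad\delta=-\tfrac12e^{-i\zeta},\qquad(\mu,\tilde\mu)=\frac{i\sqrt{2\cos\eta}}{\sin\eta}\,(\alpha,\beta).$$

The special solutions of [4] lie in the two-parameter subsets $b_1=\pm ib_2$ and the one-parameter subset $\lambda=\nu=0$ of Class (B). A generic matrix (3.4) is absent from the spin-1 lists of [4] and [5]. It is lost in step IV.2 of the Appendix of [4]. That step evaluates ratios of diagonal entries to a corner entry at the origin, where for (3.4) they have a pole.

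The limit $u\to\eta u$, $\eta\to0$ gives the rational R-matrix [17]

$$R(u)=\sum_{j=0}^n\ \prod_{k=j+1}^n\frac{u-k}{u+k}\ P_j,\tag{3.8}$$

where $P_j$ projects onto total spin $j$.

**Theorem 2.** *For the R-matrix (3.8), the solutions of (3.1) are, up to a scalar function, exactly*

$$K(u)=\sum_{r=0}^n\binom{2u}{r}\prod_{j=0}^{r-1}\bigl(J-\tau(j-s)\bigr)\prod_{j=r+1}^n\bigl(\zeta+\tau(j-s-\tfrac12-u)\bigr).\tag{3.9}$$

*Here $(\zeta,J)\in\mathbb C\oplus sl_2$ is nonzero, and $\tau m$ $(m=-s,\dots,s)$ are the eigenvalues of $J$ on $V$.*

## 4. $XXZ$ Spin-$s$ Chain with General Boundary

Call a solution *regular* if it can be normalized so that $K(0)=1$. In Sklyanin's construction [2], the bulk interaction is $\check R'(0)$, with $\check R(0)=1$, and a regular solution contributes $h=\frac12K'(0)$ at the first site. The other end is built from a second, independent solution of (3.1). Theorem 1 thus lists all possible input for both ends. We now list all the terms $h$.

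We have $K_p(0)=\prod_j\phi_j(0)$, and $K_p$ is regular exactly when this number is nonzero. To see the necessity, suppose that it vanishes. If $(\alpha,\beta)\ne0$, all entries vanish at $u=0$ while an off-diagonal corner entry has only a simple zero. If $\alpha=\beta=0$, one of the ratios (3.6) is identically $-1$. In neither case is $K_p$ regular.

Differentiating (3.3) gives

$$h=-iS+\sum_{r=1}^{2s}\frac{(-1)^{r-1}}{\sin r\eta}\prod_{j=1}^{r}\frac{W-\theta_{j-1}}{\phi_j(0)}+\text{const}.\tag{4.1}$$

A matrix (3.4) is regular exactly when $\lambda+\nu\cos\eta\neq0$, since otherwise $K(0)=0$ and $K'(0)$ is not scalar. Normalize this number to $1$ and put $D=\nu\sin\eta$. In terms of the ordinary spin-1 operators,

$$\begin{gathered}h=b_1(s_x^2-s_y^2)+b_2(s_xs_y+s_ys_x)+b_3s_z+D(1-s_z^2),\\ (D+\cot\eta)^2=2+b_1^2+b_2^2+b_3^2.\end{gathered}\tag{4.2}$$

Every real vector $(b_1,b_2,b_3)$ therefore gives two hermitian boundary terms. They occur in particular at $\eta=\pi/4$, the supersymmetric point studied in [18]. Up to constants, (4.1) and (4.2) exhaust the boundary terms of regular K-matrices.

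## 5. Fusion Procedure

Fusion [8] builds a spin-$s$ solution from the spin-$\frac12$ matrix

$$K_p(u)=\begin{pmatrix}\gamma x+\delta x^{-1}&\alpha\sin2u/\sin\eta\\ \beta\sin2u/\sin\eta&\gamma x^{-1}+\delta x\end{pmatrix}.$$

For generic parameters, the fused matrix obeys the intertwining relations [9, 11]

$$K(u)W_\pm(x)=W_\pm(x^{-1})K(u).\tag{5.1}$$

By step VI of the Appendix, these relations determine it to be (3.3). So Class (A) consists of the fused matrices and their limits. Theorem 1 says that for $s\ne1$ there is nothing else.

For $s=1$, fusion gives Class (A) at $\cos2\eta=0$ as well [4]. From (3.3), the entries $(K_p)_{1,0}$ and $(K_p)_{0,1}$ are respectively $\alpha$ and $[2]\beta$ times

$$\frac{\sin2u}{\sin\eta}\,(\gamma q^{-1/2}x+\delta q^{1/2}x^{-1}).$$

They both vanish only on the lines $\alpha=\beta=0$ and $\gamma=\delta=0$ in $\mathbb P^3$. Outside two curves, therefore, the three-dimensional Class (B) cannot be reached by this fusion procedure or its limits. This confirms the suspicion expressed in [4].

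## Appendix. Derivation of the Classification

Step I collects preliminaries. Steps II–IV show that Classes (A) and (B) solve the BYBE. Steps V–IX prove completeness, and step X treats the rational case.

### I. Preliminaries

**Lemma 1.** *Consider a homogeneous linear system with coefficients rational in $x$. Suppose that the lowest coefficients of all its nonzero Laurent series solutions lie on one line. Then its solution space over any field containing $\mathbb C(x)$ has dimension at most one.*

*Proof.* Choose a component $e$ that is nonzero on that line. Every nonzero series solution has a nonzero $e$-component. If $X,Y$ are two of them, then $Y-(Y_e/X_e)X$ is a solution with zero $e$-component, so it vanishes. Finally, the rank of the system does not depend on the field. ∎

Given $K$, call an operator $O(x)$ *conserved* if $K(u)O(x)=O(x^{-1})K(u)$.

**Lemma 2.** *If $E$ (respectively $F$) times a generically invertible diagonal matrix is conserved, then $K$ is upper (respectively lower) triangular.*

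*Proof.* We have $KO(x)^k=O(x^{-1})^kK$. So $K$ preserves $\ker E^k$ (respectively $\ker F^k$) for all $k$. ∎

The system (2.3) has a nonzero solution for generic $\eta$ [14]. It then has one for every $\eta$ obeying (2.1), because its rank cannot increase under specialization.

Put $G=q^{S\otimes S}$ and $\tilde R=GRG$. The first equation of (2.3) becomes

$$\tilde R\,(xE\otimes q^{-2S}+1\otimes E)=(xE\otimes q^{2S}+1\otimes E)\,\tilde R,$$

and the others transform similarly. The lowest coefficient of $\tilde R$ thus commutes with $E$ and $F$ in both factors, and is scalar. By Lemma 1, $R$ is unique under (2.1). The properties listed after (2.3) follow from this uniqueness and the symmetries of the system. At the next order, $\kappa[E,F]=q^{2S}-q^{-2S}$ gives, in a suitable normalization,

$$R(u)=G^{-1}\bigl(1-\kappa x\,(E\otimes F+F\otimes E)+O(x^2)\bigr)G^{-1}.\tag{A.1}$$

### II. The matrix $K_p$ obeys (5.1)

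We take $(\eta,p)$ generic until the end of step III.

The eigenvalues of $W$ are $\theta_0,\dots,\theta_n$ [19]. To recall why, note that on the product of spin $\frac12$ and spin $s$, $W$ acts as $(\alpha E_++\beta F_+)\otimes1+q^{2S}\otimes W$. An eigenvalue $a+b$ in the second factor, with $ab=\xi\xi'$, gives a $2\times2$ block with eigenvalues $aq^{\pm1}+bq^{\mp1}$. The Clebsch–Gordan rule and induction on $s$ give the claim.

Let $\hat K=x^SK_px^S$. We claim that on the $\theta_j$-eigenvector of $W$ it has the eigenvalue

$$k_j(u)=\prod_{i=1}^j\phi_i(u)\prod_{i=j+1}^n\phi_i(-u).\tag{A.2}$$

Put $\sigma(w)=w-w^{-1}$ and $\omega_k=\xi q^{k-n}-\xi'q^{n-k}$. Since $\theta_j-\theta_i=\sigma(q^{j-i})\omega_{j+i}$, the claim is the following form of the $q$-Saalschütz sum:

$$\prod_{i=1}^j\phi_i(u)=\sum_{r=0}^j{j\brack r}\prod_{i=0}^{r-1}\sigma(x^2q^{-i})\,\omega_{j+i}\prod_{i=r+1}^j\phi_i(-u).$$

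Here the binomial coefficient is built from the numbers $[k]$. The identity is trivial for $j=0$. To pass from $j$ to $j+1$, replace $(\xi,\xi')$ by $(q^2\xi,q^{-2}\xi')$, which sends $\phi_i\to\phi_{i+1}$ and $\omega_k\to\omega_{k+2}$. Then multiply the $r$-th term by

$$\phi_1(u)=\phi_{r+1}(-u)+\sigma(x^2q^{-r})\,\omega_{r+1}$$

and collect terms with the $q$-Pascal rule

$${j\brack r}\omega_{j+r+1}+{j\brack r-1}\omega_r={j+1\brack r}\omega_{j+1}.$$

This proves (A.2). Equations (3.6) and (3.7) follow from it, for all parameters by continuity. So does the symmetry under $\xi\leftrightarrow\xi'$, which merely relabels $j\to n-j$.

Since $W_+(x)=x^SWx^{-S}$, the first relation in (5.1) says $[\hat K,W]=0$, which is clear. The second says

$$\hat K\,Y(u)=Y(-u)\,\hat K,\qquad Y(u)=\alpha x^{-2}E_-+\beta x^2F_-+\delta N,\qquad N=q^{-2S}.\tag{A.3}$$

With $\rho=q^2-q^{-2}$, (2.2) gives the Askey–Wilson type relations (cf. [20])

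$$\begin{aligned}
qWN-q^{-1}NW&=\rho\alpha E_-+\kappa\gamma,\\
qNW-q^{-1}WN&=\rho\beta F_-+\kappa\gamma,\\
q^{-1}WE_--qE_-W&=\rho\beta\kappa^{-2}N+\text{const}.
\end{aligned}\tag{A.4}$$

Work in the eigenbasis of $W$. For $i\ne j$, these relations imply

$$\bigl[(q\theta_i-q^{-1}\theta_j)(q\theta_j-q^{-1}\theta_i)-\rho^2\xi\xi'\bigr]N_{ij}=0.$$

The bracket is quadratic in $\theta_i$. Its roots are $\theta_{j\pm1}$, because

$$q\theta_j-q^{-1}\theta_{j-1}=\rho\,\xi q^{2j-1-n},\qquad q\theta_{j-1}-q^{-1}\theta_j=\rho\,\xi'q^{n+1-2j}.$$

Hence $N$ is tridiagonal. By the first two relations in (A.4), so is $Y$, with

$$Y_{j,j-1}(u)=\phi_j(-u)N_{j,j-1},\qquad Y_{j-1,j}(u)=\phi_j(u)N_{j-1,j}.$$

They also give $\alpha(E_-)_{jj}=\beta(F_-)_{jj}$, so $Y_{jj}$ is even in $u$. Thus (A.3) reduces to $k_j\phi_j(-u)=k_{j-1}\phi_j(u)$, which holds by (A.2).

### III. Class (A) solves the BYBE

Since $PRP=R$, equation (3.1) is equivalent to

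$$\check R(u-v)K_2(u)\check R(u+v)K_2(v)=K_2(v)\check R(u+v)K_2(u)\check R(u-v).\tag{A.5}$$

Let $W^0_\pm$ denote (3.2) with $\gamma=\delta=0$, and put

$$W_\pm(x,y)=W^0_\pm(x)\otimes1+q^{\pm2S}\otimes W_\pm(y).$$

By (2.3), $\check R(u-v)$ intertwines $W_\pm(x,y)$ with $W_\pm(y,x)$. By step II, $K_2(v)$ intertwines $W_\pm(x,y)$ with $W_\pm(x,y^{-1})$. So both sides of (A.5) intertwine $W_\pm(x,y)$ with $W_\pm(x^{-1},y^{-1})$.

Generically, the two operators $xW_\pm(x,y)$ generate $\mathrm{End}(V\otimes V)$. They are analytic in $\eta,p,x$ and $w=x/y\neq0$, so it suffices to check one point. At $x=\eta=0$ they equal

$$\beta(F\otimes1+w\,1\otimes F),\qquad\alpha(E\otimes1+w\,1\otimes E).$$

For $\alpha\beta\ne0$ and $w^2\ne1$, their commutators generate $sl_2\oplus sl_2$, which acts irreducibly.

By Schur's lemma, the two sides of (A.5) differ by a scalar factor. They have the same nonzero determinant, so this factor is a root of unity, independent of $u$ and $v$. At $v=0$ the matrix $K_p(0)$ is a nonzero scalar and the two sides agree. The factor is therefore $1$.

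Now approach any $(\eta,p)$ obeying (2.1) by generic values. Formula (3.3) is continuous. By Cramer's rule, $R$ can be taken polynomial in $x$, of bounded degree and with coefficient vector of norm one. A subsequence then converges to a nonzero solution of (2.3), which is the R-matrix at the limit by step I. Hence (3.1) and (5.1) hold for all of Class (A).

### IV. Class (B) solves the BYBE

Let $s=1$ and let $U$ be the span of $|\pm1\rangle$. The 19-vertex weights ([4], eq. (2.2)) show that, up to a common factor, $\check R(u)$ acts as follows.

- On $(U\otimes|0\rangle)\oplus(|0\rangle\otimes U)$ it is $\sin2\eta+P\sin u$.
- On $|1,1\rangle$ and $|-1,-1\rangle$ it is $\sin(2\eta+u)$.
- On $|1,-1\rangle-|-1,1\rangle$ it is $\sin(2\eta-u)$.
- It preserves the span of $|1,-1\rangle+|-1,1\rangle$ and $|0,0\rangle$.

When $\cos2\eta=0$, the eigenvalues in the second and third items coincide.

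Let $g\in SL(U)$ and $\epsilon=\mathrm{diag}(1,-1)$. Define an operator $\Gamma$ on $V\otimes V$ by

$$\Gamma=g\otimes\epsilon g\epsilon\ \text{ on }U\otimes U,\qquad g\otimes1\ \text{ on }U\otimes|0\rangle,\qquad1\otimes g\ \text{ on }|0\rangle\otimes U,\qquad1\ \text{ on }|0,0\rangle.$$

On $U\otimes U$ it is $g\otimes g$ conjugated by $1\otimes\epsilon$. Therefore it fixes $|1,-1\rangle+|-1,1\rangle$ and preserves the span of the three vectors in the second and third items. It also commutes with $P$ on the space in the first item. Hence $[\Gamma,\check R(u)]=0$.

Write a block diagonal matrix as $K=\mathbf K\oplus K_{00}$, with $\mathbf K\in\mathrm{End}\,U$. Then

$$\Gamma K_1\Gamma^{-1}=(g\mathbf Kg^{-1}\oplus K_{00})\otimes1.$$

Conjugation by $P$ turns (A.5) into the same equation with $K_1$ in place of $K_2$. It follows that $\mathbf K\mapsto g\mathbf Kg^{-1}$ maps solutions to solutions.

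By (A.2), the diagonal members of Class (A) are the matrices (3.4) with

$$b_1=b_2=0,\qquad\lambda=\gamma^2+\delta^2,\qquad\nu=2\gamma\delta,\qquad b_3=i(\gamma^2-\delta^2).$$

These are all the points of (3.5) with $b_1=b_2=0$. Conjugation by $g$ rotates the vector $(b_1,b_2,b_3)$ and yields every point with $\sum b_i^2\ne0$. The remaining points follow by continuity.

### V. Linear relations obeyed by an arbitrary solution

Let $K$ be any solution. Write $K(v)=\sum_if_i(v)X_i(y)$, where the $f_i$ are linearly independent over $\mathbb C(y)$ and the $X_i$ are nonzero rational matrices. Each $X_i$ obeys every homogeneous linear equation over $\mathbb C(y)$ that $K(v)$ obeys. In particular, it vanishes in the entries where $K$ vanishes identically, and it may replace $K(v)$ in (3.1).

Multiply one $X_i$ by a power of $y$ to obtain

$$X(y)=A+yB+O(y^2),\qquad A\ne0.$$

Multiplying (3.1) on both sides by $R(v-u)$ gives

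$$K_1(u)\,T(x,y)=T(x^{-1},y)\,K_1(u),\qquad T(x,y)=R(v+u)X_2(y)R(v-u).\tag{A.6}$$

Expand $T=T^{(0)}+yT^{(1)}+\cdots$ and take the $(a,b)$ entry in the second tensor factor. Each resulting operator on $V$ is conserved. With $t=a+b$, (A.1) gives

$$T^{(0)}_{ab}=A_{ab}\,q^{-2tS},\tag{A.7}$$

$$\begin{aligned}
T^{(1)}_{ab}=B_{ab}\,q^{-2tS}&-\kappa\Bigl([s+a+1]q^{-a}A_{a+1,b}\,xE+[s-b]q^{a+t+1}A_{a,b+1}\,x^{-1}F\Bigr)q^{-(2t+1)S}\\
&-\kappa\Bigl([s-a+1]q^{a}A_{a-1,b}\,xF+[s+b]q^{1-a-t}A_{a,b-1}\,x^{-1}E\Bigr)q^{-(2t-1)S}.
\end{aligned}\tag{A.8}$$

Entries with an index outside $[-s,s]$ are zero. By (2.1), every other entry of $A$ occurring in (A.8) has a nonzero coefficient.

Let $d$ be the greatest common divisor of the differences $a-b$ with $K_{ab}\not\equiv0$, and put $d=0$ if $K$ is diagonal. Then $A_{ab}=B_{ab}=0$ unless $a-b\in d\,\mathbb Z$. Since $K$ commutes with (A.7),

$$A_{ab}\ne0\quad\Longrightarrow\quad q^{2(a+b)d}=1.\tag{A.9}$$

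### VI. The case where $A$ is antidiagonal

Suppose that $A_{ab}=0$ whenever $a+b\ne0$. Choose $m\in\{-s,\dots,s-1\}$ such that

$$\alpha=q^{-m-1/2}A_{m+1,-m-1},\qquad\beta=q^{m+1/2}A_{m,-m}$$

are not both zero. With $\gamma$ and $\delta$ determined by the entries of $B$, (A.8) gives

$$T^{(1)}_{m,-m-1}=-\kappa[s+m+1]\,W_+(x),\qquad T^{(1)}_{m+1,-m}=-\kappa[s-m]\,W_-(x).$$

So $K$ obeys (5.1).

The lowest coefficient $Z$ of any Laurent series solution of (5.1) satisfies

$$\beta ZF_+=\alpha E_+Z,\qquad\alpha ZE_-=\beta F_-Z.$$

If $\beta=0$, this forces $Z\propto E^n$. If $\alpha=0$, it forces $Z\propto F^n$. If $\alpha\beta\ne0$, then $Z$ is unique up to a factor by Schur's lemma, because both pairs $(F_+,E_-)$ and $(E_+,F_-)$ act irreducibly. By Lemma 1, (5.1) has at most one solution up to a scalar. By step III, $K\propto K_p$.

We also check here that $K_p\propto K_{p'}$ implies $p\propto p'$. For diagonal matrices this follows from (3.6). Otherwise suppose $\alpha\ne0$; the case $\beta\ne0$ is analogous. The corner entry shows $\alpha'\ne0$, so we may rescale to $\alpha'=\alpha$. The differences $W_\pm-W'_\pm$ are then conserved. The $(s,-s)$ entries of these two relations give $\gamma=\gamma'$ and $\delta=\delta'$, since $q^{2n}\neq1$. If $\beta\ne\beta'$, Lemma 2 makes $K_p$ lower triangular, contradicting $\alpha\ne0$.

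### VII. The case where $A$ is not antidiagonal and $d\ne2$

In steps VII–IX, some $A_{a_0b_0}\ne0$ has $a_0+b_0\ne0$. Since $|a_0+b_0|\le n$, (A.9) and (2.1) exclude $d=1$. Suppose that $d=0$ or $d\ge3$.

Since $(a_0,b_0)\ne(-s,s)$, at least one of the positions $(a_0-1,b_0)$ and $(a_0,b_0+1)$ lies in the matrix. Call it $(a,b)$. Then $a-b\in-1+d\,\mathbb Z$, so $B_{ab}=A_{a-1,b}=A_{a,b+1}=0$. Hence

$$T^{(1)}_{ab}=E\,(c_1x+c_2x^{-1}q^{2S})\,q^{-(2t+1)S},\qquad(c_1,c_2)\ne0.\tag{A.10}$$

Likewise, one of the positions $(a_0+1,b_0)$ and $(a_0,b_0-1)$ gives $F$ times a generically invertible diagonal matrix. By Lemma 2, $K$ is diagonal.

Conservation of (A.10) is now exactly (3.6), with $\delta=c_1$ and $\gamma=c_2/q$. So $K$ belongs to Class (A).

### VIII. The case where $A$ is not antidiagonal and $d=2$

Here $n\ge2$, and (A.9) shows that $q^2$ has finite order $\ell$. By (2.1), $\ell>n$. For every nonzero $A_{ab}$, $\ell$ divides $2(a+b)$, and $|2(a+b)|\le2n<2\ell$. So $A$ is supported on the three lines

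$$a+b\in\{0,\pm t_0\},\qquad t_0=\ell/2.$$

At least one outer line is occupied. Since $a-b$ is even on the support, $a+b\equiv2b\equiv n\pmod2$. Therefore

$$n/2<t_0\le n,\qquad t_0\equiv n\pmod 2.$$

It follows that either $t_0\ge3$, or $t_0=n=2$ and $\ell=4$. The latter means $s=1$ and $\cos2\eta=0$.

Suppose $t_0\ge3$. At a position with $a+b=\pm(t_0-1)$, we have $B_{ab}=0$ by parity. Moreover $A$ vanishes on the lines $a+b=\pm(t_0-2)$. So only one of the two brackets in (A.8) survives.

If the line $a+b=t_0$ is occupied, let $(a',b')$ and $(a'',b'')$ be its nonzero entries with the least and the greatest first index. All these indices exceed $-s$, because $t_0>0$. By extremality,

$$T^{(1)}_{a'-1,b'}\propto xE\,q^{-(2t_0-1)S},\qquad T^{(1)}_{a'',b''-1}\propto x^{-1}F\,q^{-(2t_0-1)S},$$

with nonzero coefficients.

If the line $a+b=-t_0$ is occupied, define its extreme entries in the same way. The positions $(a',b'+1)$ and $(a''+1,b'')$ then give nonzero multiples of $x^{-1}Eq^{(2t_0-1)S}$ and $xFq^{(2t_0-1)S}$.

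In either case Lemma 2 makes $K$ diagonal, contradicting $d=2$.

### IX. The remaining case: $s=1$, $q^4=-1$, $d=2$

Write $K=\mathbf K\oplus K_{00}$ and $A=\mathbf A\oplus A_{00}$ as in step IV. Let $\tilde{\mathbf A}=\mathrm{tr}\,\mathbf A-\mathbf A$ be the adjugate of $\mathbf A$. From (A.8) and $q^{-2}=-q^2$ we read off the following, up to nonzero constants.

- The vectors $T^{(1)}_{0,\pm1}|0\rangle$ are the columns of $x\mathbf A+x^{-1}A_{00}$.
- The covectors $\langle0|T^{(1)}_{\pm1,0}$ are the rows of $x^{-1}\mathbf A+xA_{00}$.
- The vectors $T^{(1)}_{\mp1,0}|0\rangle$ are the columns of $xA_{00}+q^2x^{-1}\tilde{\mathbf A}$.

Conservation of these operators gives

$$\begin{aligned}
\mathbf K(x\mathbf A+x^{-1}A_{00})=(x\mathbf A+x^{-1}A_{00})\mathbf K&=K_{00}(x^{-1}\mathbf A+xA_{00}),\\
\mathbf K(xA_{00}+q^2x^{-1}\tilde{\mathbf A})&=K_{00}(x^{-1}A_{00}+q^2x\tilde{\mathbf A}).
\end{aligned}\tag{A.11}$$

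We claim that these equations determine $K$ up to a scalar and force

$$A_{00}^2=q^2\det\mathbf A.\tag{A.12}$$

**(a)** Let $A_{00}\ne0$. The first line determines $\mathbf K$ from $K_{00}$, so $K_{00}\not\equiv0$. Eliminating $\mathbf K$ between the two lines gives $(x^2-x^{-2})(A_{00}^2-q^2\det\mathbf A)=0$.

**(b)** Let $A_{00}=0$, so that $\mathbf A\neq0$. Then

$$\mathbf K\mathbf A=\mathbf A\mathbf K=x^{-2}K_{00}\mathbf A,\qquad\mathbf K\tilde{\mathbf A}=x^2K_{00}\tilde{\mathbf A}.$$

An invertible $\mathbf A$ would give $K=0$, so $\det\mathbf A=0$. If $\mathrm{tr}\,\mathbf A\ne0$, adding the two equations determines $\mathbf K$ from $K_{00}$. If $\mathrm{tr}\,\mathbf A=0$, then $\tilde{\mathbf A}=-\mathbf A$. This gives $K_{00}=0$ and $\mathbf K\mathbf A=\mathbf A\mathbf K=0$, whence $\mathbf K\propto\mathbf A$.

This proves the claim.

The coefficient of $x^{-2}$ in (3.4) is

$$\tfrac12(\lambda+i\,\vec b\cdot\vec\sigma)\ \oplus\ \tfrac12q\nu,$$

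where $\vec\sigma$ denotes the Pauli matrices. This linear map is a bijection from the quadric (3.5) onto the quadric (A.12). In particular, distinct projective points of (3.5) give non-proportional solutions.

There is therefore a member of Class (B) with lowest coefficient $A$. By steps IV and V, it obeys the same equations (A.11), so it is proportional to $K$. This completes the proof of Theorem 1. ∎

### X. The rational case

Take (3.3) with $\alpha=\beta=\xi'=0$, $\gamma=\tau/(2i\eta)$ and $\delta=\zeta-\gamma$. The limit $u\to\eta u$, $\eta\to0$ gives (3.9) with $J=\tau S$. Since (3.8) is $SL_2$-invariant, conjugation and continuity show that (3.9) is a solution for every nonzero $(\zeta,J)$.

Conversely, let $K$ be a solution. As in step V, now over $\mathbb C(v)$, we obtain

$$X=A+B/v+C/v^2+\cdots,\qquad A\ne0,$$

which obeys (A.6) and commutes with every constant matrix that commutes with $K$. Conservation now refers to the reflection $u\to-u$.

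Put $\Omega=2S\otimes S+E\otimes F+F\otimes E$, which equals $j(j+1)$ plus a constant on total spin $j$. By (3.8), $R(u)\propto\exp(\Omega/u+O(u^{-3}))$. The coefficients of $v^{-1}$ and $v^{-2}$ in $T$ are therefore

$$\begin{aligned}T^{(1)}&=B_2+\{\Omega,A_2\},\\ T^{(2)}&=C_2+\{\Omega,B_2\}+\tfrac12\{\Omega,\{\Omega,A_2\}\}-u[\Omega,A_2].\end{aligned}$$

Let $\mathfrak c$ be the centralizer of $K$ in $sl_2$. By the first formula, it contains all the elements

$$2\{S,A\}_{ab}\,S+\{F,A\}_{ab}\,E+\{E,A\}_{ab}\,F.\tag{A.13}$$

They cannot all vanish. Otherwise $A$ would anticommute with $sl_2$, and hence also commute with $[sl_2,sl_2]=sl_2$, which forces $A=0$.

If $\dim\mathfrak c\ge2$, then after conjugation $K$ commutes with $S$ and $E$ and is scalar. This is (3.9) with $J=0$. Otherwise, after conjugation, one of two cases occurs.

**(a)** $\mathfrak c=\mathbb CS$. Then $K,A,B,C$ are diagonal, and (A.13) gives $A_{a+1,a+1}=-A_{aa}\ne0$. Consequently

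$$T^{(2)}_{a,a+1}=F_{a,a+1}\,E\,\bigl(B_{aa}+B_{a+1,a+1}+2A_{aa}(a-S+u)\bigr),$$

which is a nonzero multiple of $E(S+c-u)$ for some constant $c$. Its conservation gives

$$\frac{K_{m+1,m+1}}{K_{mm}}=\frac{m+c+u}{m+c-u}.$$

By the limit of (3.6), this is (3.9) with $J=S$ and $\zeta=c-\frac12$.

**(b)** $\mathfrak c=\mathbb CE$. Then $K,A,B,C$ are polynomials in $E$. By (A.13), $\{E,A\}=0$, so we may normalize $A=E^n$. Let $c$ be the coefficient of $E^{n-1}$ in $B$. Up to a nonzero factor and an additive scalar,

$$T^{(2)}_{s,-s}=-2nuS+2cF+Q,$$

where $Q$ is a constant matrix depending only on $s$.

Consider the linear system consisting of $[K,E]=0$ and the conservation of this operator. The leading coefficient at $u=\infty$ of any solution commutes with $E$ and anticommutes with $S$, so it is a multiple of $E^n$. By Lemma 1, the system has at most one solution up to a scalar.

The matrix (3.9) with $J=E$, divided by $\binom{2u}{n}$, equals $E^n+\frac{n\zeta}{2u}E^{n-1}+O(u^{-2})$. For $\zeta=2c/n$ it obeys the same system, so it is proportional to $K$. This proves Theorem 2. ∎

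## References

[1] I. V. Cherednik, Theor. Math. Phys. 61 (1984) 977.

[2] E. K. Sklyanin, J. Phys. A21 (1988) 2375.

[3] H. J. de Vega and A. González-Ruiz, J. Phys. A26 (1993) L519; S. Ghoshal and A. B. Zamolodchikov, Int. J. Mod. Phys. A9 (1994) 3841.

[4] T. Inami, S. Odake and Y.-Z. Zhang, Nucl. Phys. B470 (1996) 419, hep-th/9601049.

[5] A. Lima-Santos, *Reflection K-matrices for 19-vertex models*, solv-int/9906003.

[6] V. Regelskis and B. Vlaar, *Solutions of the $U_q(\widehat{sl}_N)$ reflection equations*, arXiv:1803.06491.

[7] X. Gao, H. Shu and H. Zou, *K-matrices for open integrable spin-1/2 chains*, arXiv:2612.39039.

[8] L. Mezincescu, R. I. Nepomechie and V. Rittenberg, Phys. Lett. A147 (1990) 70; L. Mezincescu and R. I. Nepomechie, J. Phys. A25 (1992) 2533.

[9] G. W. Delius and R. I. Nepomechie, *Solutions of the boundary Yang-Baxter equation for arbitrary spin*, hep-th/0204076.

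[10] V. V. Mangazeev and X. Lu, *Boundary matrices for the higher spin six vertex model*, arXiv:1903.00274.

[11] G. Lemarthe, P. Baseilhac and A. M. Gainutdinov, arXiv:2301.00781; P. Baseilhac, A. M. Gainutdinov and G. Lemarthe, arXiv:2511.15876.

[12] A. Appel and B. Vlaar, *Trigonometric K-matrices for finite-dimensional representations of quantum affine algebras*, arXiv:2203.16503.

[13] G. W. Delius and N. J. MacKay, hep-th/0112023; see also L. Mezincescu and R. I. Nepomechie, Int. J. Mod. Phys. A13 (1998) 2747.

[14] P. P. Kulish and N. Yu. Reshetikhin, J. Sov. Math. 23 (1983) 2435; M. Jimbo, Lett. Math. Phys. 10 (1985) 63.

[15] A. B. Zamolodchikov and V. A. Fateev, Sov. J. Nucl. Phys. 32 (1980) 298.

[16] Z. Tsuboi, *Generic triangular solutions of the reflection equation: $U_q(\widehat{sl_2})$ case*, J. Phys. A53 (2020) 225202.

[17] P. P. Kulish, N. Yu. Reshetikhin and E. K. Sklyanin, Lett. Math. Phys. 5 (1981) 393.

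[18] C. Hagendorf, *Spin chains with dynamical lattice supersymmetry*, arXiv:1207.0357.

[19] T. H. Koornwinder, SIAM J. Math. Anal. 24 (1993) 795.

[20] Ya. I. Granovskii and A. S. Zhedanov, J. Phys. A26 (1993) L357.
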